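# Rugged at every scale: Exponentially many trust-region minima in non-convex routing on random graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

The energy landscape of route coordination with edge cost $|I|^\gamma$ has recently been sampled by a cavity algorithm with a trust region of size $M$. Here we analyze this landscape rigorously on random regular graphs. We require a minimum to be stable against simultaneous changes of up to $M$ units on all edges. For every $0<\gamma<1$ we prove three results: (1) for every fixed $M$, there are exponentially many minima whose energy density is strictly above that of the ground state, yet as close to it as desired; (2) the low-energy minima form nested clusters, whose number falls by an exponential factor at infinitely many levels; and (3) a trust region polylogarithmic in the network size eliminates all minima with extensive excess energy. The number of distinct energies of minima is subexponential, so counting energies misses this ruggedness in large networks.

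## I. Introduction

The number of metastable states, and the size of the perturbations they withstand, are basic characteristics of a rugged energy landscape [1]. For short-range spin glasses, Newman and Stein proved that exponentially many states are stable against flips of any fixed number of spins [2]. On sparse random graphs, the mean number of single-flip-stable states has been calculated [3]. Flow problems are harder to treat in this way, because conservation laws make even the elementary moves nonlocal.

For the routing model of Yeung and Saad [4], Xu and Yeung [5] introduced a cavity algorithm that retains messages only within $M$ units of the current flow. Their simulations, with $N=100$ nodes and $M\le5$, suggest three regimes: maximal diversity of minima near $\gamma=0.2$, hierarchical clustering at intermediate $\gamma$, and a single minimum for $\gamma>1$. The converged energies depend only weakly on $M$. As the authors note, their stability tests do not exclude coordinated rearrangements of many edges.

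Earlier exact results address different questions. For real-valued flows and $\gamma<1$, every spanning tree supports a minimum with respect to infinitesimal perturbations [6,7]. This follows from the infinite slope of $|I|^\gamma$ at zero, which gives no protection against moving a whole unit. Ground states of the related optimal channel networks were studied in Ref. [8]. At $\gamma=1$, the landscape on spanning trees has no suboptimal basins [9].

In this work, we prove that exponential ruggedness and hierarchical organization hold throughout $0<\gamma<1$, in typical instances. The main result, Theorem 1, applies to every fixed trust-region size and places no limit on the number of edges that a move may change. We know of no earlier exponential lower bound of this kind for this model, even for $M=1$.

## II. Model

Let $G$ be a uniformly random $k$-regular graph on $N$ nodes, with $k\ge3$. One node $r$ is the receiver. Among the others, $n=\lfloor f_pN\rfloor$ senders are chosen uniformly, where $0<f_p<1$. A *state* is an integer flow $I_{ij}=-I_{ji}$ whose net outflow is $1$ at each sender and $0$ at every other node except $r$. Its energy is

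$$H(I)=\sum_{(ij)}\phi(I_{ij}),\qquad \phi(x)=|x|^\gamma. \tag{1}$$

The ground-state energy is $H^*\ge n$. Unless stated otherwise, $0<\gamma<1$. The letter $C$ denotes constants depending only on $k$ and $\gamma$, and "w.h.p." means with probability tending to one as $N\to\infty$.

A graph has *expansion* $\kappa$ if at least $\kappa|X|$ edges leave every set $X$ containing at most half of its nodes. We use two properties that $G$ has w.h.p.:

- It has expansion $\kappa=\kappa(k)>0$ [10].
- For any fixed radius, the balls around all but $o(N)$ nodes are trees [11].

Put $\theta=\kappa/(8k)$. On a subgraph with expansion $\kappa/8$, let $g$ be a function that changes by at most one along each edge, and let $g_0$ be a median of $g$. Then

$$\#\{v:|g(v)-g_0|>j\}\le Ne^{-\theta j},\qquad j=0,1,\dots \tag{2}$$

Indeed, at least a fraction $\theta$ of the set $\{g>g_0+j\}$ has a neighbor outside it, and these nodes have $g\le g_0+j+1$. The lower tail is treated likewise. In particular, the largest distance $\Delta$ to the receiver is at most $C\ln N$.

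The difference $z$ of two states is an integer circulation. We use its standard *cycle decomposition*: $z$ is a sum of unit flows around cycles, each of which traverses edges only in the direction of $z$ [12].

## III. Local minima and the cavity algorithm

### A. Minima within a trust region

An *$M$-move* leads from a state $I$ to any state $I'$ with $|I'_e-I_e|\le M$ on every edge. A state is *$M$-stable* if no $M$-move lowers its energy. To avoid counting degenerate plateaus repeatedly, we group states that are connected by $M$-moves at constant energy. A group is an *$M$-trap* if all its states are $M$-stable. We denote the number of $M$-traps by $\Omega_M$. States in distinct $M$-traps differ by more than $M$ on some edge.

An edge is *occupied* if its flow is nonzero. A *tree state* has no cycle of occupied edges. Every 1-stable state is a tree state: for a unit flow $z$ around an occupied cycle, strict concavity gives $H(I+z)+H(I-z)<2H(I)$.

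In a tree state, each occupied node $v\ne r$ has one outgoing edge, with flow $x_v\ge1$, and a unique *route* to $r$. A node is *upstream* of every node on its route, including itself. Thus $x_v$ is the number of senders upstream of $v$, and flows never decrease along a route. Occupied nodes are *unrelated* if none is upstream of another. If $j$ unrelated nodes are upstream of $v$, then $x_v\ge j$.

### B. Converged cavity states

When the working points form a state $I$, the cavity equations of Ref. [5] read

$$h^m_{i\to l}=\phi(I_{il}+m)-\phi(I_{il})+Q_{il}(m)-Q_{il}(0),\qquad |m|\le M. \tag{3}$$

Here $Q_{il}(m)$ is the minimum of $\sum_j h^{m_j}_{j\to i}$ subject to $|m_j|\le M$ and $\sum_jm_j=m$, where $j$ runs over the neighbors of $i$ other than $l$. The $Q$ terms are absent for $i=r$. Convergence means that Eq. (3) holds and that each $Q_{il}(0)$ is attained at $m_j\equiv0$, so that $Q_{il}(0)=0$.

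*Every converged state is 1-stable.* This follows from the single-loop argument of Weiss and Freeman [13]. Put $d_{il}=\phi(I_{il}+1)-\phi(I_{il})$. For $i\neq r$ and distinct neighbors $j,l$, Eq. (3) gives $h^1_{i\to l}\le d_{il}+h^1_{j\to i}$. Summing around a cycle that avoids $r$ gives $\sum d\ge0$.

For a cycle $r\to\cdots\to j\to i\to r$, the same inequalities give $\sum d\ge h^1_{j\to i}+h^{-1}_{r\to i}$. This is at least $Q_{il}(0)=0$, where $l$ is a third neighbor of $i$. A 1-move consists of edge-disjoint cycles, so it cannot lower the energy.

The convex regime $\gamma\ge1$ is classical [12]. Let $I^*$ be a ground state and decompose $I^*-I$ into cycles $z_j$. Convexity gives

$$H^*-H(I)\ge\sum_j[H(I+z_j)-H(I)].$$

If $I$ is 1-stable, all terms must vanish. Then $I$ is a ground state, and $I+z_1$ is a ground state closer to $I^*$. Hence $\Omega_M=1$ for all $M$ when $\gamma\ge1$.

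## IV. Results

### A. Exponentially many minima for every trust-region size

**Theorem 1.** *Fix $k\ge3$, $0<f_p<1$, $0<\gamma<1$, $M\ge1$ and $\delta>0$. There is $c>0$ such that, w.h.p., at least $e^{cN}$ distinct $M$-traps have energies in the range*

$$H^*+cN\le H\le H^*+\delta N. \tag{4}$$

We first identify nodes at which a small positive flow is always wasteful. We then show that rewarding prescribed routes from these nodes produces traps of the original energy. Finally, we prescribe the routes in exponentially many inexpensive ways. The use of rare regions is in the spirit of Griffiths [14], and the penalized minimization is in the spirit of Ekeland [15].

#### (i) Protected nodes

Put

$$\ell=\left\lceil\frac{4(M+1)^{2-\gamma}}{\gamma(1-\gamma)}\right\rceil,\qquad \eta=\frac{1-\gamma}{2kM}.$$

An *island* is a ball of radius $2M+2\ell$ that is a tree, avoids $r$, and has the following sender pattern. Nodes whose distance from the center is strictly between $M$ and $M+2\ell$ are non-senders, and all other nodes of the ball are senders. The nodes at distance $M+\ell$ from the center are called *protected*.

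**Lemma 1.** *Suppose that a protected node $a$ has $1\le x_a\le M$ in a tree state. Then some 1-move lowers the energy by at least one and decreases flows only along the route of a single sender.*

*Proof.* Follow a sender's route to $a$, and take the last sender encountered. It lies at distance $M$ or $M+2\ell$ from the island's center, so it belongs to a radial path of $M+1$ senders. These cannot all be upstream of $a$. Hence the island has adjacent senders $u,w$ such that $u$ is upstream of $a$ and $w$ is not.

Since $u\ne a$, the edge $uw$ is empty. It closes a cycle with the occupied tree. This cycle contains the route from $u$ to $a$, which has at least $\ell$ edges, each with flow $x\in[1,M]$. On these edges,

$$(x+1)^\gamma+(x-1)^\gamma-2x^\gamma\le-\gamma(1-\gamma)(M+1)^{\gamma-2}.$$

The corresponding second difference is nonpositive on the other occupied edges and equals $2$ on $uw$. For the unit flow $z$ around the cycle, we obtain

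$$H(I+z)+H(I-z)-2H(I)\le2-4.$$

One of the two moves therefore gains at least one. It decreases flows only along the route of $u$, or only along that of $w$. ∎

#### (ii) Stability under coordinated rearrangements

An arbitrary $M$-move may split many routes. The next lemma shows that merging them again saves enough energy to pay for the routes that are lost.

**Lemma 2.** *Let $A'$ be a set of unrelated nodes in a tree state $I$. Let $I\to I'$ be an $M$-move after which every edge on their routes still carries positive flow in its original direction. There is a random tree state $J$, occupying only edges occupied in $I'$, such that*

$$\mathbb E[H(J)+\eta b]\le H(I')-\tfrac12(1-\gamma)\,\mathbb EZ. \tag{5}$$

*Here $b$ counts the nodes of $A'$ that do not retain their route in $J$, and $Z$ counts the edges occupied in $I'$ but empty in $J$.*

*Proof.* Orient the occupied edges of $I'$ along their flow. The nonnegative real flows on these edges that obey the conservation law form a pointed polyhedron. Its vertices have acyclic support, so they are tree states. Its recession cone consists of nonnegative circulations. Thus $I'$ is a convex combination of tree states plus a nonnegative circulation. Draw $J$ with these convex weights. Then $J_e\ge0$ and $\mathbb EJ_e\le I'_e$.

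Let $\pi_e=\Pr(J_e=0)$. Jensen's inequality and $I'_e\ge1$ give

$$\mathbb EJ_e^\gamma\le(1-\pi_e)^{1-\gamma}(I'_e)^\gamma\le(I'_e)^\gamma-(1-\gamma)\pi_e.$$

Hence $\mathbb EH(J)\le H(I')-(1-\gamma)\mathbb EZ$. It remains to show that $\mathbb Eb\le kM\,\mathbb EZ$.

A route is lost only if one of its edges is empty in $J$. Charge it to the node $v$ at which its first empty edge starts. Let $b_v$ be the number of charges at $v$. Let $Z_v$ count the edges that leave $v$ in $I'$ and are empty in $J$.

If $v\in A'$, no other route from $A'$ passes through $v$, so $b_v\le Z_v$.

If $v\notin A'$, the charged nodes reach $v$ in $J$ along their old routes and are still unrelated. Therefore $b_v\le\sum_eJ_e$, where $e$ runs over the edges leaving $v$ in $I'$ other than its old outgoing edge. These edges had no outward flow in $I$, so $I'_e\le M$ and $\mathbb Eb_v\le kM$. If there is no such edge, then $b_v=0$. Otherwise $v$ has at least two outgoing edges in $I'$ and at most one in $J$, so $Z_v\ge1$.

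In all cases $\mathbb Eb_v\le kM\,\mathbb EZ_v$. Summing over $v$ completes the proof. ∎

Now fix a reference tree state $\tau$ and a set $A$ of protected nodes that are occupied and unrelated in $\tau$. Call $a\in A$ *intact* in a tree state $I$ if it is occupied and has the same route as in $\tau$. Let $B(I)$ count the nodes of $A$ that are not intact, and define

$$\Phi(I)=H(I)+\eta B(I). \tag{6}$$

**Lemma 3.** *The tree states minimizing $\Phi$ form a union of $M$-traps of $H$.*

*Proof.* Let $I$ be a minimizer. Suppose that an intact node has flow at most $M$, and apply the move of Lemma 1. The edges that it empties carried only one particular sender. That sender is upstream of at most one intact node, so Lemma 2 applies to all the other intact nodes. It gives

$$\min\Phi\le H(I)-1+\eta[B(I)+1]<\Phi(I),$$

which is a contradiction.

Thus every edge on an intact route carries at least $M+1$ units. For any $M$-move $I\to I'$, Lemma 2 now applies to all intact nodes. Since $\Phi(I)\le\mathbb E\Phi(J)$ and $B(J)\le B(I)+b$, we find

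$$H(I')\ge H(I)+\tfrac12(1-\gamma)\,\mathbb EZ.$$

Hence $I$ is $M$-stable. If $H(I')=H(I)$, then $Z=0$ almost surely, so $I'$ is a tree state. It retains all intact routes and therefore also minimizes $\Phi$. ∎

#### (iii) Construction and counting of the minima

We need two geometric lemmas, which are proved in the Appendix. For $0<\rho\le1$, write $L=\ln(e/\rho)$.

**Lemma 4 (fans).** *Let a subgraph $G'$ of $G$ have expansion $\kappa/8$, and fix a shortest-path tree of $G'$ rooted at a node $w$. The union of its paths from at most $\rho N$ nodes to $w$, called a fan, has at most $C\rho LN$ nodes. Carrying at most $N$ units along the fan to $w$, from arbitrary starting nodes in it, costs at most $C\rho^{1-\gamma}LN$.*

In particular, $\rho=1$ gives $H^*\le CN$.

**Lemma 5 (trunks).** *Put $R=\lceil2/\kappa\rceil$, and let $1\le p=o(N)$ be an integer. Let $F$ consist of edges $e_i$ incident to nodes $u_i$ whose balls of radius $R$ are disjoint trees. For large $N$, the graph $G-F$ contains:*

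- *a subgraph $G'$ with expansion $\kappa/8$ that omits at most $Cp$ nodes;*
- *a path, called the trunk, from a node $w\in G'$ to $r$, whose other nodes lie outside $G'$ and whose length is between $\kappa p/(4k)$ and $p$.*

We also use two operations on a tree state.

To *graft* a tree $U\ni r$, let each sender follow its old route until it first meets $U$, and then follow $U$ to $r$. The result is a tree state, and no node outside $U$ increases its outflow.

To *cut at size $y$* with respect to a set of marked nodes, repeatedly detach a minimal upstream subtree that avoids $r$ and has at least $y$ marks. Each detached piece has between $y$ and $ky$ marks, and at most $ky$ marks remain. Every route starting in a piece stays in it up to the root of that piece.

*Proof of Theorem 1.*

**Step 1: anchors.** The graph contains a linear number of disjoint tree balls of radius $2M+2\ell$ that avoid $r$. If senders are placed independently with probability $n/(N-1)$, these balls are islands independently, each with probability bounded away from zero. For some $\beta>0$, there are then at least $\beta N$ disjoint islands, except with exponentially small probability. Conditioning on exactly $n$ senders, an event of probability at least $1/N$, preserves this conclusion.

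Fix a ground state. In each island, choose a protected node on the route of the center. Since $H^*\le CN$, there is a constant $x_0$ such that at least $\beta N/2$ chosen nodes have flow at most $x_0$. Keep only those.

Each kept node has at most $x_0$ kept nodes upstream, because each of these brings the sender at its own island's center. The kept nodes with no other kept node on their route are therefore at least $\alpha N$ in number, where $\alpha=\beta/(2x_0)$. They are unrelated, and we call them *anchors*.

**Step 2: pieces.** Let $\rho>0$ be a small constant, chosen after $\alpha$ and $\eta$, and set

$$y=\lceil\rho^{-(1+\gamma)/2}\rceil,\qquad s=\lfloor\rho N\rfloor,\qquad p=\lceil(\rho N)^{1-\gamma}\rceil.$$

Since $\gamma<(1+\gamma)/2<1$, as $\rho\to0$ we have

$$\rho^{1-\gamma}L\to0,\qquad \rho^{-\gamma}L/y\to0,\qquad \rho Ly\to0. \tag{7}$$

Cut the ground state at size $y$ with respect to the anchors. This gives at least $\alpha N/(ky)-1$ pieces. Greedily select $t\ge\alpha'N/y$ of them whose roots $u_1,\dots,u_t$ have disjoint tree balls of radius $R$. Here $\alpha'>0$ does not depend on $\rho$, so $s\le t$ for small $\rho$. Let $e_i$ be the outgoing edge of $u_i$. Retain exactly $y$ anchors in each selected piece and discard all other anchors.

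**Step 3: reference states.** For each $s$-element subset $\sigma\subset\{1,\dots,t\}$, apply Lemma 5 with $F=\{e_i:i\in\sigma\}$. Let $U$ be the trunk together with a fan in $G'$ that joins to $w$ all the $u_i$ with $i\in\sigma$ and $u_i\in G'$. Graft $U$ onto the ground state to obtain $\tau_\sigma$. The trunk costs at most $pN^\gamma$, so Lemma 4 gives

$$|U|\le C\rho LN,\qquad H(\tau_\sigma)\le H^*+\varepsilon N,\qquad \varepsilon=C\rho^{1-\gamma}L.$$

Let $A_\sigma$ consist of the anchors that have no node of $U$ upstream in the ground state. Their upstream sets are unchanged by the graft, so they remain occupied and unrelated. At most $|U|$ anchors are excluded, because upstream sets of anchors are disjoint.

Lemma 3, applied to $(\tau_\sigma,A_\sigma)$, supplies an $M$-trap $\mathcal T_\sigma$. Each $I\in\mathcal T_\sigma$ has $\Phi(I)\le H(\tau_\sigma)$, and hence

$$H(I)\le H^*+\varepsilon N,\qquad B(I)\le\varepsilon N/\eta. \tag{8}$$

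For small $\rho$, this gives the upper bound in Eq. (4).

**Step 4: counting.** Fix $I\in\mathcal T_\sigma$. Call an anchor *exceptional* if it is outside $A_\sigma$, is not intact in $I$, or belongs to a piece having a node outside $G'$. By Eqs. (7) and (8), for small $\rho$ and large $N$ the number of exceptional anchors is at most

$$|U|+\varepsilon N/\eta+Cpy\le ys/4.$$

Call a selected piece *reliable* if fewer than half of its anchors are exceptional. At most $s/2$ pieces are unreliable.

Let $Y(I)$ be the set of indices $i$ such that fewer than half of the anchors of piece $i$ have a route in $I$ that leaves $u_i$ along $e_i$. This definition does not involve $\sigma$.

A reliable piece with $i\in\sigma$ has $i\in Y(I)$, since the graft redirects $u_i$. A reliable piece disjoint from $U$ has $i\notin Y(I)$, since its reference routes still use $e_i$. At most $|U|$ pieces meet $U$. Using the last limit in Eq. (7), we obtain

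$$|\sigma\cap Y(I)|\ge s/2,\qquad |Y(I)|\le|U|+s/2\le t/16.$$

For a fixed set $Y$ of size at most $t/16$, the fraction of subsets $\sigma$ with $|\sigma\cap Y|\ge s/2$ is at most $2^s16^{-s/2}=2^{-s}$. A given state therefore belongs to $\mathcal T_\sigma$ for at most this fraction of all $\sigma$. Consequently, there are at least $2^s$ distinct traps $\mathcal T_\sigma$.

**Step 5: excess energy.** The reliable pieces with $i\in\sigma$ contain at least $ys/4$ non-exceptional anchors. Their routes enter $U$ within their own pieces, hence within the fan, and then traverse the whole trunk. Every trunk edge thus carries at least $ys/4$ units in $I$.

Cut $I$ at size $\lceil\sqrt N\rceil$ with respect to the senders. Graft a fan in $G$ that joins the roots of these pieces to $r$. There are at most $\sqrt N$ roots, so by Lemma 4 the fan costs $o(N)$. Every other node now has outflow at most $\min(x_v,k\lceil\sqrt N\rceil)$. The new energy is at least $H^*$, and therefore

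$$H(I)-H^*\ge\frac{\kappa p}{4k}\left[(ys/4)^\gamma-(k\lceil\sqrt N\rceil)^\gamma\right]-o(N).$$

Since $ps^\gamma\sim\rho N$, the right side is at least $cN$ for some $c>0$. Decreasing $c$ so that $2^s\ge e^{cN}$ completes the proof. ∎

### B. Hierarchical organization of the minima

We group states by viewing their flows at resolution $m$. The *$m$-skeleton* of $I$ is the array $\operatorname{sgn}(I_{ij})\lfloor|I_{ij}|/m\rfloor$, and states with the same skeleton form an *$m$-cluster*. Two states in one $m$-cluster differ by at most $2m-2$ on each edge. Each $m$-cluster lies in a single $2m$-cluster, so the resolutions $1,2,4,\dots$ define a dendrogram.

Fix $\delta>0$. Let $K_m$ count the $m$-clusters that contain a 1-stable state of energy at most $H^*+\delta N$.

**Theorem 2.** *W.h.p., for all integers $M,m\ge1$,*

$$\frac{\ln\Omega_M}{N}\le C\frac{\ln^2(2M)}{M},\qquad \frac{\ln K_m}{N}\le C\frac{\ln^2(2m)}{m^\gamma}. \tag{9}$$

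*Moreover, there are powers of two $m_1<m_2<\cdots$ and constants $c_j>0$ such that, for each $j$, w.h.p. $K_{m_j}/K_{m_{j+1}}\ge e^{c_jN}$.*

For the proof we use the potential

$$D(v)=\sum_{e\in\mathrm{route}(v)}|I_e|^{\gamma-1},\qquad D(r)=0,$$

known in branched transport as the landscape function [16]. Call an edge *$m$-heavy* if $|I_e|\ge m$. Call a node $m$-heavy if $x_v\ge m$ or $v=r$. The next lemma is a version, for integer moves, of the first-variation estimate for this function.

**Lemma 6.** *In an $M$-stable state on any connected graph, let $v,w$ be $m$-heavy with $m\le M$. Then*

$$|D(v)-D(w)|\le\gamma^{-1}m^{\gamma-1}\operatorname{dist}(v,w). \tag{10}$$

*Proof.* Let $z$ be the unit flow along a shortest path from $v$ to $w$, plus the unit flow on the route of $w$, minus that on the route of $v$. This is a circulation. Pushing $m$ units around any cycle in its decomposition cannot lower $H$. Summing over the cycles gives

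$$0\le\sum_e|z_e|\,[\phi(I_e+m\operatorname{sgn}z_e)-\phi(I_e)].$$

On an $m$-heavy edge, oriented along its flow, concavity bounds the summand by $\gamma mI_e^{\gamma-1}z_e$, and $\gamma mI_e^{\gamma-1}\le m^\gamma$. Any other edge contributes only if it is on the shortest path, and then contributes at most $m^\gamma$. Hence

$$0\le\gamma m[D(w)-D(v)]+m^\gamma\operatorname{dist}(v,w).$$

Exchanging $v$ and $w$ gives Eq. (10). ∎

*Proof of Theorem 2.* We count the $m$-skeletons of $M$-stable states. Put $\mu=\min(m,M)$ and $S=m^\gamma\mu^{1-\gamma}\le m$.

By Lemma 6, $g=\gamma\mu^{1-\gamma}D$ is 1-Lipschitz on the $m$-heavy nodes. Extend it to all nodes by $g(v)=\min_w[g(w)+\operatorname{dist}(v,w)]$, with $w$ ranging over the $m$-heavy nodes. Take $\lambda=\lceil\theta^{-1}\ln(2m)\rceil$. By Eq. (2), at most $kN/(2m)$ edges have an endpoint outside the band $|g-g_0|\le\lambda$.

Now consider the $m$-heavy edges with both endpoints in the band. Since $D$ decreases along each route, the sum of $|I_e|^{\gamma-1}$ over such edges on one route is at most $2\lambda\mu^{\gamma-1}/\gamma$. Summing over senders shows that their total energy is at most $2n\lambda\mu^{\gamma-1}/\gamma$. Each costs at least $m^\gamma$. Altogether, the number of $m$-heavy edges is at most

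$$q=CN\ln(2m)/S,$$

where we choose $C$ so that $q\ge N/m$.

The $m$-heavy edges form a tree directed toward $r$. If $q\le kN$, there are at most $(ekN/q)^q\le(ekm)^q$ choices for it. Otherwise the trivial bound $2^{kN}\le(ekm)^q$ applies.

Given this tree, the skeleton is determined by the integers

$$\lfloor x_v/m\rfloor-\sum_{u\to v}\lfloor x_u/m\rfloor$$

at its nodes $v\ne r$. They are nonnegative and sum to at most $N/m$, which leaves at most $2^{q+N/m}$ choices. The number of skeletons is therefore at most $\exp[CN\ln^2(2m)/S]$.

Taking $M=1$ bounds $K_m$. Taking $m=\lceil M/2\rceil$ bounds $\Omega_M$, because then $S=m$ and each $m$-cluster meets at most one $M$-trap.

Finally, distinct $2m$-traps lie in distinct $m$-clusters. For each fixed $m$, Theorem 1 thus gives $K_m\ge e^{c(m)N}$ w.h.p., with $c(m)>0$. Given $m_j$, choose a larger power of two $m_{j+1}$ for which the second bound in Eq. (9) is below $c(m_j)/2$. The last claim follows with $c_j=c(m_j)/2$. ∎

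Reference [5] uses the number of distinct energies as a proxy for the number of minima. These two quantities separate in large networks.

**Corollary.** *W.h.p., the 1-stable states have at most $\exp[CN^{1/(1+\gamma)}\ln^2N]$ distinct energies.*

*Proof.* Lemma 6 with $m=1$ and $w=r$ gives $H=\sum_{\text{senders }v}D(v)\le CN\ln N$. Put $x=\lceil N^{1/(1+\gamma)}\rceil$. At most $Cx\ln N$ edges carry more than $x$ units. The energy is determined by the values of these flows and by the multiplicities of the values $1,\dots,x$. Each of these numbers lies in $\{0,\dots,N\}$. ∎

### C. The effect of enlarging the trust region

By Theorem 1, no fixed $M$ removes all minima with extensive excess energy. A slowly growing $M$ does remove them.

**Theorem 3.** *On any connected graph, with any $n$ senders, every $M$-stable state satisfies*

$$H(I)-H^*\le\frac{2}{\gamma}\,n\Delta\,\frac{1+\ln M}{M^{1-\gamma}}. \tag{11}$$

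*Consequently, on the random regular graph, fix $\nu>1/(1-\gamma)$ and let $M\ge(\ln N)^\nu$. Then w.h.p. every $M$-stable state has energy $(1+o(1))H^*$.*

*Proof.* For $m\le M$, apply Lemma 6 to $r$ and to the first $m$-heavy node on each sender's route. Summing over senders gives

$$T_m:=\sum_{e:|I_e|\ge m}|I_e|^\gamma\le\gamma^{-1}n\Delta\,m^{\gamma-1}.$$

Define $\psi(x)=\min(M^{\gamma-1}|x|,|x|^\gamma)$, which is subadditive. Since $m^{1-\gamma}-(m-1)^{1-\gamma}\le m^{-\gamma}$,

$$\sum_e\psi(I_e)=M^{\gamma-1}\sum_{m=1}^M\left[m^{1-\gamma}-(m-1)^{1-\gamma}\right]T_m\le\frac{n\Delta(1+\ln M)}{\gamma M^{1-\gamma}}. \tag{12}$$

The same bound holds for a ground state $I^*$.

We next construct an $M$-move from $I$ to a state that agrees with $I^*$ modulo $M$, using randomized rounding [17]. Put $z=I^*-I$. The real circulations $\xi$ with $\lfloor z_e/M\rfloor\le\xi_e\le\lceil z_e/M\rceil$ form a polytope that contains $z/M$ and has integer vertices [12]. Hence it contains a random integer circulation $\xi$ with mean $z/M$.

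The state $I'=I^*-M\xi$ differs from $I$ by less than $M$ on every edge. Since $\xi_e$ does not take both signs, $\mathbb E|\xi_e|=|z_e|/M$. The inequality $|\xi_e|^\gamma\le|\xi_e|$ for integers, together with Jensen's inequality, gives $\mathbb E|M\xi_e|^\gamma\le\psi(z_e)$. By stability and subadditivity,

$$H(I)\le\mathbb EH(I')\le H^*+\sum_e\psi(z_e)\le H^*+\sum_e\left[\psi(I_e)+\psi(I_e^*)\right].$$

Equation (12) now yields Eq. (11). The last assertion follows from $\Delta\le C\ln N$ and $H^*\ge n$. ∎

## V. Summary

The routing landscape changes sharply at $\gamma=1$. For $\gamma\ge1$ it has a single trap. For every $\gamma<1$ and every fixed $M$, it has exponentially many suboptimal traps at energy densities arbitrarily close to the ground state. Each is stable against every coordinated rearrangement within the trust region. Exponential ruggedness and hierarchical clustering thus coexist over the whole non-convex range.

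Enlarging the trust region smooths the landscape at a controlled rate. The quantity $N^{-1}\ln\Omega_M$ is at most of order $M^{-1}\ln^2(2M)$. Once $M$ exceeds a suitable power of $\ln N$, only asymptotically optimal minima survive.

Several questions remain. The constant $c$ in Theorem 1 is very small because islands are rare, so the theorem does not locate a maximum of ruggedness as a function of $\gamma$. The smallest growth rate of $M$ that ensures asymptotic optimality is not determined. Finally, our theorems concern the landscape itself. They do not assert that the cavity iteration converges, or that its converged states are fully $M$-stable when $M>1$.

## Appendix: Proofs of the geometric lemmas

*Proof of Lemma 4.* Let $n_j$ count the fan nodes at distance $j$ from $w$ in $G'$. Each path contributes at most one of them. Applying Eq. (2) to the distance from $w$, with an integer median $j_0$, gives

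$$n_j\le N\min\{\rho,\ e^{-\theta(|j-j_0|-1)}\}.$$

The first term is the smaller one for $O(L)$ values of $j$, and the remaining terms decay geometrically. Hence $\sum_jn_j\le C\rho LN$ and $\sum_jn_j^{1-\gamma}\le C(\rho N)^{1-\gamma}L$.

The $n_j$ edges from level $j$ to level $j-1$ carry at most $N$ units in total. By concavity they cost at most $n_j^{1-\gamma}N^\gamma$. Summing over $j$ proves the cost bound. ∎

*Proof of Lemma 5.* The depth-first search and pruning arguments below are standard for expanders [18]. Put $\kappa'=\kappa/4$.

We first show that $G-F$ has expansion $\kappa'$. From each endpoint of each $e_i$, choose a path of $R$ nodes that starts there and leads away from $e_i$. These paths are disjoint and avoid $F$.

Let $|X|\le N/2$, and let $b$ count the edges of $G-F$ leaving $X$. If $e_i$ leaves $X$, the path from its endpoint in $X$ either lies wholly in $X$ or contains one of these $b$ edges. At most $|X|/R+b$ edges of $F$ therefore leave $X$. Thus $\kappa|X|\le|X|/R+2b$, which gives $b\ge\kappa'|X|$.

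From now on we work in $G-F$ and write $e(\cdot,\cdot)$ for the number of edges between two sets. Run a depth-first search from $r$ until $\lfloor N/2\rfloor$ nodes are finished. All their unfinished neighbors lie on the stack. The stack is therefore a path from $r$ with at least $\kappa'\lfloor N/2\rfloor/k\ge p$ nodes. Let $P$ consist of its first $p$ nodes.

Choose a largest set $X$, disjoint from $P$, with $|X|\le N/2$ and $e(X,W)\le\kappa'|X|/2$, where $W$ is the complement of $X\cup P$. The empty set qualifies, so such a set exists. Expansion gives $\kappa'|X|\le\kappa'|X|/2+kp$, and hence $|X\cup P|\le Cp$.

Let $Y\subset W$ be nonempty with $|Y|\le|W|/2$. If $|X\cup Y|\le N/2$, the maximality of $X$ implies $e(Y,W\setminus Y)\ge\kappa'|Y|/2$. Otherwise $|Y|\ge N/3$, and

$$e(Y,W\setminus Y)\ge\kappa'|Y|-k|X\cup P|\ge\kappa'|Y|/2$$

for large $N$. The subgraph $G'$ induced on $W$ thus has expansion $\kappa/8$.

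Finally,

$$e(P,W)\ge\kappa'(p+|X|)-\kappa'|X|/2\ge\kappa'p.$$

At least $\kappa'p/k$ nodes of $P$ therefore have a neighbor in $W$. Take the one farthest from $r$ along $P$, and let $w\in W$ be adjacent to it. The path from $w$ through this node and back along $P$ to $r$ is the required trunk. ∎
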